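# Lifting and Transgression for Non-Abelian Gerbes: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolaus and Waldorf have constructed a transgression map that takes non-abelian gerbes over a manifold to principal bundles over its free loop space. We give a short proof of their theorem. We regard a non-abelian gerbe as an abelian gerbe with an action of the structure 2-group, and apply abelian transgression to this action. The construction, its independence of choices, and its naturality then reduce to four linear equations for 1-forms. The same description of non-abelian gerbes proves the lifting theorem of Nikolaus and Waldorf.

**Keywords**: non-abelian gerbe, Lie 2-group, transgression, loop space. **MSC 2010**: Primary 55R65, Secondary 53C08, 22A22.

## 1 Introduction

A smoothly separable Lie 2-group $\Gamma$ is built from two Lie groups: the group $G$ of isomorphism classes of objects, and the abelian group $A$ of automorphisms of the unit. The non-abelian cohomology $\check{\mathrm H}^1(M,\Gamma)$ classifies $\Gamma$-bundle gerbes over a manifold $M$, and each of these has an underlying principal $G$-bundle. Nikolaus and Waldorf [NW13b] proved two theorems that relate $\Gamma$-bundle gerbes to abelian geometry. This article gives simpler proofs of both. As in [NW13b, Section 4.2], $A$ is central in $\Gamma$ throughout; otherwise the objects in the two theorems are not defined (Remark 2.2).

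The first theorem concerns the $\Gamma$-bundle gerbes with a prescribed underlying bundle $E$. They form the bigroupoid $\mathcal Lift_\Gamma(E)$.

**Theorem A.** *Let $E$ be a principal $G$-bundle over a paracompact manifold $M$, with lifting bundle 2-gerbe $\mathbb L_E$. The trivializations of $\mathbb L_E$ form a bigroupoid equivalent to $\mathcal Lift_\Gamma(E)$.*

The second theorem is the main goal of [NW13b]. It involves the loop space $LM=C^\infty(S^1,M)$ of a finite-dimensional manifold, and a central extension $L\Gamma$ of $LG$ by $A$, the loop group of $\Gamma$.

**Theorem B.** *If $G$ is compact and connected, there is a well-defined transgression map*
$$\mathscr T\colon \check{\mathrm H}^1(M,\Gamma)\to \check{\mathrm H}^1_{cl}(LM,L\Gamma),$$
*contravariant in $M$ and covariant in $\Gamma$. For $\Gamma=\mathcal BA$ one has $L\Gamma=A$, and $\mathscr T$ is classical transgression. For $\Gamma=G_{dis}$ one has $L\Gamma=LG$, and $\mathscr T$ is the looping of bundles.*

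In [NW13b], Theorem A is deduced by descent from a reduction theorem. For Theorem B, a non-abelian gerbe is converted into a trivialization of $\mathbb L_E$. Both are equipped with connections and transgressed, and the result is compared with the lifting gerbe of $LE$. Separate lemmas control the choices and the naturality at each step. The recent treatment [Wal26], which also produces connections over $LM$, takes the same route.

Our proof is the following. The local trivializations of a $\Gamma$-bundle gerbe form a $\Gamma$-torsor $\mathcal P$. Then $\Gamma$ is an $A$-gerbe over $G$, and $\mathcal P$ is an $A$-gerbe over $E$. Abelian transgression preserves products, so it turns
$$\Gamma\times\Gamma\to\Gamma\qquad\text{and}\qquad \mathcal P\times\Gamma\to\mathcal P$$
into a group and a principal bundle for that group. Transgressing a morphism requires a choice, and the choices form an affine space of 1-forms. They must be made compatibly for the multiplication, a homomorphism, the action, and an equivariant map. This gives four equations $\Delta\xi=z$, which are solved by averaging (Proposition 4.2.2). The argument uses no 2-gerbes, no curvings, and no lifting gerbes. It does not use Theorem A, whose two sides turn out to consist of the same torsors.

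The ingredients have the following sources.

- Torsors are due to Breen [Bre90]. For their relation to gerbes see [AN10], and for multiplicative gerbes as 2-groups see [SP11]. Other approaches to lifting use $\infty$-topos theory [NSS15] or, in the flat case, cocycles [BCMNP].
- Abelian transgression is Brylinski's [Bry93]. It was applied to loop group extensions in [BM94, Wal10].
- Multiplicative connective structures without curvings are studied in [Tel23]. For the string group, Capotosti [Cap16] passes to the loop space using a curving-free refinement of the obstruction class, in the language of higher stacks.
- The two vanishing statements in Lemma 4.2.1 are due to Murray [Mur96] and Bott [Bot73]. They also enter [NW13b].

What we add is the direct transgression of the action, together with the uniform argument of Section 4.2. We take the definitions from [NW13b], but use none of its results.

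## 2 Non-Abelian Gerbes and Torsors

In this section we describe $\Gamma$-bundle gerbes as abelian gerbes with an action. Manifolds are modelled on locally convex spaces, and stacks are stacks of groupoids on the site of manifolds. We write $\pi_0\mathcal X$ for the sheaf of local isomorphism classes of objects of a stack $\mathcal X$.

**Definition 2.1.** An *$A$-gerbe over $X$* is a stack $\mathcal X$ with an isomorphism $\pi_0\mathcal X\cong X$ and with isomorphisms $\mathrm{Aut}(x)\cong C^\infty(U,A)$, for all $x\in\mathcal X(U)$, that are compatible with pullbacks and with conjugation by isomorphisms. We denote the class of $x$ by $\bar x\colon U\to X$.

A morphism of stacks $F$ from an $A$-gerbe to an $A'$-gerbe has *type* $\varphi$ if it acts on automorphisms by the Lie group homomorphism $\varphi\colon A\to A'$. It covers a smooth map $\bar F$ between the base manifolds.

A product of $n$ $A$-gerbes is an $A^n$-gerbe over the product of the bases. We call a morphism from such a product to an $A$-gerbe *balanced* if its type is the multiplication $A^n\to A$. We need two standard facts from the abelian theory [Bry93, MS00, BX11].

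**(G1)** A morphism of type $\mathrm{id}$ that covers a diffeomorphism is an equivalence, since it is bijective on $\pi_0$ and on automorphisms.

**(G2)** Passing to the stack of local trivializations identifies the bigroupoid of $A$-bundle gerbes over $X$ with that of $A$-gerbes over $X$. The tensor product becomes the extension of the product along $A\times A\to A$. Thus, a 1-isomorphism $\mathrm{pr}_1^*\mathcal X\otimes \mathrm{pr}_2^*\mathcal X'\to f^*\mathcal X''$ over $X\times X'$ is the same as a balanced morphism $\mathcal X\times\mathcal X'\to\mathcal X''$ covering $f$. The same holds for more factors and for 2-isomorphisms.

Now let $\Gamma$ be a smoothly separable Lie 2-group. We use this assumption in the form that $\Gamma_0\to G$ is a surjective submersion and $\Gamma_1\to\Gamma_0\times_G\Gamma_0$ is a principal $A$-bundle; these data are the bundle gerbe $\mathcal G_\Gamma$ of [NW13b]. We denote the monoidal stack of principal $\Gamma$-bundles again by $\Gamma$. It is the $A$-gerbe over $G$ that corresponds to $\mathcal G_\Gamma$, with $a\in A$ acting on an object $g$ as $\mathrm{id}_g\otimes a$.

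Centrality means $a\otimes\mathrm{id}_g=\mathrm{id}_g\otimes a$. It says precisely that the multiplication $\Gamma\times\Gamma\to\Gamma$ is balanced. Under (G2), the multiplication and its associator are the multiplicative structure of $\mathcal G_\Gamma$. A (weak) homomorphism $\Lambda\colon\Gamma\to\Omega$ of Lie 2-groups induces a monoidal morphism of stacks, whose type is $\pi_1\Lambda$.

**Remark 2.2.** Both $\mathbb L_E$ and $L\Gamma$ are defined through this multiplicative structure, so both require centrality. The assumption is made explicit in [Wal26], and it cannot be dropped. Consider the Jandl 2-group, in which $\mathbb Z/2$ acts on $\mathrm U(1)$ by inversion. The lifts of $E=S^3\to\mathbb{RP}^3$ are classified by the twisted cohomology group $\mathrm H^3(\mathbb{RP}^3,\mathbb Z_E)=\mathbb Z/2$. The classes of trivializations of a $\mathrm U(1)$-bundle 2-gerbe, if there are any, form a torsor over $\mathrm H^3(\mathbb{RP}^3,\mathbb Z)=\mathbb Z$.

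**Definition 2.3.** An *action* of $\Gamma$ on a stack $\mathcal P$ is a morphism $\mathcal P\times\Gamma\to\mathcal P$ with a 2-isomorphism $(xg)h\cong x(gh)$ that satisfies the pentagon axiom. A morphism $F$ is *$\Lambda$-equivariant* if it is equipped with a 2-isomorphism $F(xg)\cong F(x)\Lambda(g)$ compatible with the associators. For $\Lambda=\mathrm{id}$ we say *equivariant*.

A *$\Gamma$-torsor over $M$* is a stack with an action and an invariant map to $M$ that is, locally over $M$, equivariantly equivalent to $M\times\Gamma$. The 1-morphisms of torsors are the equivariant morphisms over $M$. The 2-morphisms are the transformations compatible with the equivariance.

We recall from [NW13a, Section 5] that $\Gamma$-bundle gerbes are defined by stackifying the delooping of the monoidal stack $\Gamma$. They form a 2-stack in which every object is locally isomorphic to the trivial gerbe $\mathcal I$, and $\mathrm{Aut}(\mathcal I)=\Gamma$. Over a paracompact manifold they are classified by $\check{\mathrm H}^1(M,\Gamma)$. The following change of model is well known [Bre90].

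**Proposition 2.4.** *The 2-stacks of $\Gamma$-bundle gerbes and of $\Gamma$-torsors are equivalent. If $\mathcal P$ is the torsor of $\mathcal G$, then $\pi_0\mathcal P$ is naturally the underlying $G$-bundle $\pi_*\mathcal G$. For every $\Lambda\colon\Gamma\to\Omega$ there is a $\Lambda$-equivariant morphism over $M$ from $\mathcal P$ to the torsor of $\Lambda_*\mathcal G$.*

*Proof.* Let $\mathcal P(U)$ consist of the maps $u\colon U\to M$ together with an isomorphism $\mathcal I\to u^*\mathcal G$. The 2-group $\mathrm{Aut}(\mathcal I)=\Gamma$ acts by precomposition, and $\mathcal P$ is a torsor because $\mathcal G$ is locally trivial.

Torsors form a 2-stack, since stacks and their morphisms glue. An equivariant automorphism $F$ of the trivial torsor satisfies $F(g)\cong F(1g)\cong F(1)g$. Hence evaluation at $1$ is inverse to the functor that sends an object of $\Gamma$ to left multiplication by it. So $\mathcal G\mapsto\mathcal P$ is an equivalence on the automorphisms of the trivial objects. As all objects on both sides are locally trivial, it is an equivalence on all Hom-stacks, and by gluing it is essentially surjective.

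Applying the 2-functor $\Lambda_*$ to isomorphisms $\mathcal I\to u^*\mathcal G$ gives the $\Lambda$-equivariant morphism. For the projection $\Gamma\to G_{dis}$ it induces a map $\pi_0\mathcal P\to\pi_*\mathcal G$ of principal $G$-bundles, hence an isomorphism. $\square$

Both theorems rest on the next observation.

**Lemma 2.5.** *A $\Gamma$-torsor $\mathcal P$ has a unique structure of an $A$-gerbe over $E=\pi_0\mathcal P$ for which the action is balanced. Every $\Lambda$-equivariant morphism between torsors has type $\pi_1\Lambda$.*

*Proof.* If the action is balanced, then $a\in A$ acts on an object $x1$ as $\mathrm{id}_x\cdot a$. Every object $x$ is locally isomorphic to $x1$, so this determines the gerbe structure. Such a structure exists on the trivial torsor, and by uniqueness the local structures glue. A $\Lambda$-equivariant morphism $F$ takes $\mathrm{id}_x\cdot a$ to $\mathrm{id}_{F(x)}\cdot\Lambda(a)$, which proves the last claim. $\square$

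## 3 Lifting for Non-Abelian Gerbes

Let $E$ be a principal $G$-bundle over $M$. We identify $E\times G^p$ with the fibre product $E^{[p+1]}$ by
$$(e,g_1,\dots,g_p)\mapsto(e,\;eg_1,\;eg_1g_2,\;\dots,\;eg_1\cdots g_p).\tag{3.1}$$
The *lifting bundle 2-gerbe* $\mathbb L_E$ has the surjective submersion $E\to M$. Its bundle gerbe, product and associator are the pullbacks of $\mathcal G_\Gamma$, its multiplication and its associator along the projections $E^{[p+1]}\to G^p$, for $p=1,2,3$. Let $\delta$ denote the first of these projections.

A *trivialization* of $\mathbb L_E$ ([Wal13], with the conventions of [NW13b, Section 5.3]) consists of:

1. an $A$-bundle gerbe $\mathcal S$ over $E$;
2. a 1-isomorphism $\mathrm{pr}_1^*\mathcal S\otimes\delta^*\mathcal G_\Gamma\to\mathrm{pr}_2^*\mathcal S$ over $E^{[2]}$;
3. a 2-isomorphism over $E^{[3]}$ between applying (2) twice and applying it once after the product of $\mathbb L_E$, subject to the pentagon axiom over $E^{[4]}$.

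A 1-morphism of trivializations is a 1-isomorphism $\mathcal S\to\mathcal S'$ with a 2-isomorphism over $E^{[2]}$ that intertwines the data (2), compatibly with (3). A 2-morphism is a 2-isomorphism over $E$ that respects the intertwiners.

A *$\Gamma$-lift* of $E$ is a $\Gamma$-bundle gerbe $\mathcal G$ with an isomorphism $\pi_*\mathcal G\cong E$. The 1-morphisms of $\mathcal Lift_\Gamma(E)$ are those that induce the identity of $E$, and the 2-morphisms are unrestricted.

*Proof of Theorem A.* By (3.1) and (G2), a trivialization of $\mathbb L_E$ is an $A$-gerbe $\mathcal S$ over $E$ with a balanced action of $\Gamma$ that covers the action of $G$. The 1-morphisms are the equivariant morphisms of type $\mathrm{id}$ that cover $\mathrm{id}_E$, and the 2-morphisms are the compatible transformations.

By Proposition 2.4, $\mathcal Lift_\Gamma(E)$ is equivalent to the bigroupoid of torsors $\mathcal P$ with a bundle isomorphism $\pi_0\mathcal P\cong E$, equivariant morphisms that cover $\mathrm{id}_E$, and compatible transformations. We show that these two bigroupoids are the same.

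By Lemma 2.5, every such torsor is a trivialization in exactly one way, and equivariant morphisms automatically have type $\mathrm{id}$. Conversely, let $\mathcal S$ be a trivialization. Every point of $M$ has a neighbourhood $U$ with an object $x\in\mathcal S(U)$ for which $\bar x$ is a section of $E$. The morphism
$$U\times\Gamma\to\mathcal S|_U,\qquad g\mapsto xg,$$
is equivariant by means of the associator. It has type $\mathrm{id}$ and covers the diffeomorphism $U\times G\to E|_U$. By (G1) it is an equivalence, so $\mathcal S$ is a torsor. $\square$

## 4 Transgression for Non-Abelian Gerbes

From now on $M$, the bases of all gerbes, and all test manifolds $U$ are finite-dimensional. The groups $\Gamma_0$ and $\Gamma_1$ may still be infinite-dimensional. Classical transgression and $L\Gamma$ are defined by holonomy in $A$. As usual for this purpose, the identity component of $A$ is taken to be $\mathfrak a/\Pi$, with $\mathfrak a$ a Fréchet space and $\Pi$ discrete. This holds for every finite-dimensional $A$. The holonomy of a connection 1-form $\alpha$ on $S^1$ is $\exp(-\int\alpha)$.

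### 4.1 Abelian Transgression

We review Brylinski's construction [Bry93, Sections 5.3 and 6.2], with proofs of the properties that we need.

**Definition 4.1.1.** A *connective structure* on an $A$-gerbe $\mathcal X$ assigns to each $x\in\mathcal X(U)$ an affine space $\mathrm{Co}(x)$ over $\Omega^1(U,\mathfrak a)$, whose elements are called connections. The assignment is functorial for pullbacks and isomorphisms, and $a\in C^\infty(U,A)$ acts by $c\mapsto c+\mathrm{dlog}\,a$.

Let $F\colon\mathcal X\to\mathcal X'$ be a morphism of type $\varphi$ between gerbes with connective structures. A *refinement* of $F$ is a family of maps $\hat F\colon\mathrm{Co}(x)\to\mathrm{Co}'(Fx)$, natural in $U$ and $x$, with $\hat F(c+\alpha)=\hat F(c)+\varphi_*\alpha$.

Products of gerbes carry the product connective structure. Refinements can be composed, and a 2-isomorphism $F\cong F'$ transports refinements of $F$ to refinements of $F'$.

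**Lemma 4.1.2.** *(a) The refinements of $F$ form a non-empty affine space over $\Omega^1(X,\mathfrak a')$. (b) Every gerbe has a connective structure.*

*Proof.* Cover $X$ by open sets $X_i$ over which $\mathcal X$ has objects $x_i$. Every object is locally isomorphic to a pullback of some $x_i$.

(a) The difference of two refinements assigns to each $x\in\mathcal X(U)$ a 1-form on $U$. This form is invariant under isomorphisms and compatible with pullbacks. Hence it is $\bar x^*\xi$ for a unique $\xi\in\Omega^1(X,\mathfrak a')$. Conversely, any such $\xi$ can be added to a refinement.

For existence, choose connections on $x_i$ and on $Fx_i$. Over $X_i$ there is a unique refinement that maps the first to the second; it is well defined because $\mathrm{dlog}\,\varphi(a)=\varphi_*\mathrm{dlog}\,a$. A partition of unity combines these local refinements.

(b) Over $X_i$, let $\mathrm{Co}_i(x)$ be the space of connections on the principal $A$-bundle $\mathrm{Isom}(x,\bar x^*x_i)$. By (a) there are refinements $\epsilon_{ij}\colon\mathrm{Co}_j\to\mathrm{Co}_i$ of the identity over $X_i\cap X_j$. The 1-forms $\epsilon_{ij}\epsilon_{jk}-\epsilon_{ik}$ form a Čech cocycle, and hence a coboundary. After correcting the $\epsilon_{ij}$ accordingly, the $\mathrm{Co}_i$ glue. $\square$

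For a gerbe with connective structure we define
$$\mathscr T\mathcal X:=\{(x,c)\mid x\in\mathcal X(S^1),\ c\in\mathrm{Co}(x)\}\,/\,\text{isomorphism},$$
with the projection $[x,c]\mapsto\bar x$ to $LX$. For a refinement we put $\mathscr T\hat F[x,c]:=[Fx,\hat Fc]$. By its definition, $\mathscr T$ preserves compositions and products, and is invariant under transport along 2-isomorphisms.

**Lemma 4.1.3.** *$\mathscr T\mathcal X$ is a Fréchet principal $A$-bundle over $LX$. The map $\mathscr T\hat F$ is smooth, is $\varphi$-equivariant, and covers $L\bar F$. Adding $\xi$ to $\hat F$ multiplies it by $\exp\int_\gamma\xi$ over a loop $\gamma$.*

*Proof.* Let $(x,c)$ and $(x',c')$ be pairs over a manifold $U$ with $\bar x=\bar x'$. The principal $A$-bundle $\mathrm{Isom}(x,x')$ has a connection whose 1-form in a local section $\psi$ is $\psi(c)-c'$. Its parallel sections are the isomorphisms of pairs.

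For $U=S^1$, call its holonomy the *ratio* of the two pairs. Ratios multiply along three pairs, and the ratio is $1$ exactly for isomorphic pairs. Every element of $A$ occurs as a ratio: cut $(x,c)$ at a point and reglue it by a constant automorphism. So the non-empty fibres of $\mathscr T\mathcal X$ are $A$-torsors, and $[x,c+\alpha]=[x,c]\cdot\exp\int\alpha$. The map $\mathrm{Isom}(x,x')\to\mathrm{Isom}(Fx,Fx')$ is $\varphi$-equivariant and preserves the connections. Hence $\mathscr T\hat F$ is $\varphi$-equivariant.

By a *tube* we mean a tubular neighbourhood $N\subset S^1\times X$ of the graph of a loop. It has the homotopy type of a circle, so $\mathrm H^3(N,\Pi)$ and $\mathrm H^2(N,\pi_0A)$ vanish. By the exponential sequence, $\mathrm H^2(N,\underline A)=0$. Thus there is a pair $(x,c)$ over $N$ for which $\bar x$ is the projection to $X$. Restricting it to graphs gives a section $\sigma$ of $\mathscr T\mathcal X$ over the open set of loops whose graph lies in $N$.

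Two such sections differ by the holonomy of a bundle with connection over $N\cap N'$, and holonomy depends smoothly on the loop. This defines the smooth structure. Likewise, for a tube $N'\subset S^1\times X'$ with section $\sigma'$, the maps $\mathscr T\hat F\circ\sigma$ and $\sigma'\circ L\bar F$ differ by the holonomy of a bundle over $N\cap(\mathrm{id}\times\bar F)^{-1}N'$. So $\mathscr T\hat F$ is smooth. $\square$

In the language of bundle gerbes, a pair $(x,c)$ over a loop $\gamma$ is a trivialization of $\gamma^*\mathcal X$ with connection. Curvings are invisible here, because 2-forms vanish on $S^1$. So $\mathscr T$ is the abelian transgression used in [NW13b, Section 5], and $\mathcal X\mapsto\mathscr T\mathcal X$ induces the classical transgression homomorphism. A different sign convention for that homomorphism only inverts the action of $A$.

### 4.2 Four Linear Equations

For a manifold $X$ with a right $G$-action, the spaces $\Omega^1(X\times G^p,\mathfrak a)$ form a complex with differential
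$$(\Delta z)(x,g_1,\dots,g_{p+1})=z(xg_1,g_2,\dots)-z(x,g_1g_2,\dots)+\dots+(-1)^{p+1}z(x,g_1,\dots,g_p).$$
Here and below, $z(\dots)$ denotes the pullback of $z$ along the indicated map.

**Lemma 4.2.1.** *This complex is exact (a) in degrees $p\ge1$ if $X=E$ is a principal $G$-bundle over $M$, and (b) in degrees $p\ge2$ if $X$ is a point and $G$ is compact.*

*Proof.* (a) Under (3.1), $\Delta$ is the alternating sum over the maps that omit one entry of $E^{[p+1]}$. Choose local sections $s_i$ of $E$ and a subordinate partition of unity $\rho_i$ on $M$. Then $z\mapsto\sum_i\rho_i\,z(s_i,e_0,\dots,e_{p-1})$ is a contracting homotopy in positive degrees.

(b) Write $G^p$ as the quotient of $G^{p+1}$ by the diagonal left action, so that $\Delta$ is again the alternating sum of omissions. Let $I^p$ be the space of invariant 1-forms on $G^{p+1}$, and $J^p$ the space of equivariant maps $G^{p+1}\to\mathrm{Hom}(\mathfrak g,\mathfrak a)$. Contraction with the fundamental vector fields gives an exact sequence of complexes
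$$0\to\Omega^1(G^\bullet,\mathfrak a)\to I^\bullet\to J^\bullet\to0.$$
Indeed, $f\in J^p$ is the image of the form $f(\mathrm dg_0\,g_0^{-1})$. Both $I^\bullet$ and $J^\bullet$ are exact in positive degrees, with the contracting homotopy $z\mapsto\int_G z(k,g_0,\dots,g_{p-1})\,\mathrm dk$ given by Haar measure. The long exact sequence proves the claim. $\square$

Now let $\Lambda\colon\Gamma\to\Omega$ be a homomorphism, with $G=\pi_0\Gamma$ and $\pi_0\Omega$ compact. Let $F\colon\mathcal P\to\mathcal P'$ be a $\Lambda$-equivariant morphism from a $\Gamma$-torsor over $M$ to an $\Omega$-torsor over $M'$. By Lemma 2.5, all four stacks are abelian gerbes, and $\Lambda$ and $F$ have type $\pi_1\Lambda$. We fix arbitrary connective structures on them.

We write refinements of multiplications and actions as products. The letters $b_i$ denote connections on objects of $\Gamma$ with classes $g_i$, and $c$ denotes a connection on an object of $\mathcal P$ with class $e$. Connections on different objects are compared along the structural 2-isomorphisms.

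**Proposition 4.2.2.**

1. *The multiplication of $\Gamma$ has a refinement with $(b_1b_2)b_3=b_1(b_2b_3)$.*
2. *Given such refinements for $\Gamma$ and $\Omega$, there is a refinement of $\Lambda$ with $\hat\Lambda(b_1b_2)=\hat\Lambda(b_1)\hat\Lambda(b_2)$.*
3. *Given a refinement as in (1), the action on $\mathcal P$ has a refinement with $c(b_1b_2)=(cb_1)b_2$.*
4. *Given refinements as in (1)–(3), including one for the action on $\mathcal P'$, there is a refinement of $F$ with $\hat F(c)\hat\Lambda(b_1)=\hat F(cb_1)$.*

*Proof.* In each case, start with an arbitrary refinement, and let $z$ be the left side of the desired equation minus the right side. This is a difference of two refinements of one morphism. By Lemma 4.1.2 (a), it is a 1-form on $G^3$, $G^2$, $E\times G^2$ or $E\times G$, respectively.

Since multiplications and actions are balanced, a 1-form added to either factor is added to the product. Adding a form $\xi$ to the chosen refinement therefore changes $z$ by
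$$\begin{aligned}
&(1)&&\xi(g_1,g_2)+\xi(g_1g_2,g_3)-\xi(g_2,g_3)-\xi(g_1,g_2g_3),\\
&(2)&&\xi(g_1g_2)-\xi(g_1)-\xi(g_2),\\
&(3)&&\xi(e,g_1g_2)-\xi(e,g_1)-\xi(eg_1,g_2),\\
&(4)&&\xi(e)-\xi(eg_1).
\end{aligned}$$
Each line equals $-\Delta\xi$, so we have to solve $\Delta\xi=z$. By Lemma 4.2.1 it suffices to show $\Delta z=0$. To this end we expand one difference in two ways:
$$\begin{aligned}
(1)\quad ((b_1b_2)b_3)b_4-b_1(b_2(b_3b_4))&=z(g_1g_2,g_3,g_4)+z(g_1,g_2,g_3g_4)\\
&=z(g_1,g_2,g_3)+z(g_1,g_2g_3,g_4)+z(g_2,g_3,g_4),\\[2pt]
(2)\quad \hat\Lambda(b_1b_2b_3)-\hat\Lambda(b_1)\hat\Lambda(b_2)\hat\Lambda(b_3)&=z(g_1g_2,g_3)+z(g_1,g_2)\\
&=z(g_1,g_2g_3)+z(g_2,g_3),\\[2pt]
(3)\quad c(b_1b_2b_3)-((cb_1)b_2)b_3&=z(e,g_1g_2,g_3)+z(e,g_1,g_2)\\
&=z(e,g_1,g_2g_3)+z(eg_1,g_2,g_3),\\[2pt]
(4)\quad \hat F(c)\hat\Lambda(b_1)\hat\Lambda(b_2)-\hat F(cb_1b_2)&=z(e,g_1g_2)\\
&=z(e,g_1)+z(eg_1,g_2).
\end{aligned}$$
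Brackets are omitted where the given refinements are already associative, and (4) also uses the multiplicativity of $\hat\Lambda$.

The two expansions compare the connections along two chains of structural isomorphisms. These chains have the same composite: by the pentagon axiom in (1) and (3), and by the compatibility of $\Lambda$ and $F$ with the associators in (2) and (4). In each case the resulting identity is $\Delta z=0$. $\square$

### 4.3 The Loop Group and the Transgression Map

Let $G$ be compact. We choose a connective structure on $\Gamma$ and a refinement of the multiplication as in Proposition 4.2.2 (1), and put $L\Gamma:=\mathscr T\Gamma$. Transgression gives it a smooth, associative product that covers the product of $LG$ and satisfies $(ua)(va')=(uv)aa'$ for $a,a'\in A$.

The maps $(u,v)\mapsto(u,uv)$ and $(u,v)\mapsto(uv,v)$ are maps of principal $A^2$-bundles, equivariant along automorphisms of $A^2$, and they cover diffeomorphisms. So they are diffeomorphisms. Thus left and right division are uniquely possible and smooth, and $L\Gamma$ is a Fréchet Lie group. It is a central extension
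$$1\to A\to L\Gamma\to LG\to1.$$

By Proposition 4.2.2 (2), a homomorphism $\Lambda$ induces a Lie group homomorphism $L\Lambda:=\mathscr T\hat\Lambda$. It restricts to $\pi_1\Lambda$ on $A$ and covers $L\pi_0\Lambda$. The case $\Lambda=\mathrm{id}$ shows that all choices lead to isomorphic extensions.

Two choices of $\hat\Lambda$ differ by a form $\xi$ with $\Delta\xi=0$, and $\hat\Lambda+t\xi$ yields a homotopy through homomorphisms. Composites of multiplicative refinements are multiplicative. So $\Gamma\mapsto L\Gamma$ is functorial up to homotopy, which is the sense of [NW13b, Section 5.1].

The loop group is defined there from a multiplicative connection on $\mathcal G_\Gamma$. Discarding its 2-forms leaves a connective structure and an associative refinement of the multiplication, and the group is the transgression of these. It is therefore our $L\Gamma$.

*Proof of Theorem B.* We represent a class in $\check{\mathrm H}^1(M,\Gamma)$ by a torsor $\mathcal P$, which is an $A$-gerbe over $E=\pi_0\mathcal P$. We choose a connective structure, and a refinement of the action as in Proposition 4.2.2 (3). Transgression gives a principal $A$-bundle $\mathscr T\mathcal P\to LE$ with a smooth, associative map
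$$\mathscr T\mathcal P\times L\Gamma\to\mathscr T\mathcal P$$
that covers the action of $LG$ and is $A$-equivariant in both arguments.

*Principality.* Since $G$ is connected, the pullback of $E$ to any tube in $S^1\times M$ is trivial. Hence $LE\to LM$ is a principal $LG$-bundle, and $\mathscr T\mathcal P\to LM$ has local sections near every loop. For a section $s$ over $V\subset LM$, consider
$$V\times L\Gamma\to\mathscr T\mathcal P|_V,\qquad(\gamma,u)\mapsto s(\gamma)u.$$
This is a map of principal $A$-bundles that covers the diffeomorphism $V\times LG\to LE|_V$, so it is a diffeomorphism. By associativity it is $L\Gamma$-equivariant. Thus $\mathscr T\mathcal P$ is a principal $L\Gamma$-bundle over $LM$, and we set $\mathscr T[\mathcal P]:=[\mathscr T\mathcal P]$.

*Well-definedness and naturality.* Let $F\colon\mathcal P\to\mathcal P'$ be $\Lambda$-equivariant and cover $f\colon M\to M'$. For arbitrary choices on both sides, Proposition 4.2.2 (4) gives a smooth, $L\Lambda$-equivariant map $\mathscr T\hat F$ that covers $Lf$. Therefore
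$$(L\Lambda)_*\mathscr T\mathcal P\cong(Lf)^*\mathscr T\mathcal P'.$$
We apply this three times.

- For an isomorphism $F$ of torsors, it shows that $\mathscr T[\mathcal P]$ is independent of the representative and of all choices.
- For the projection $f^*\mathcal P'\to\mathcal P'$, it is contravariance in $M$.
- For the morphism $\mathcal P\to\Lambda_*\mathcal P$ of Proposition 2.4, it is covariance in $\Gamma$.

The map $(L\Lambda)_*$ on cohomology is itself independent of $\hat\Lambda$. By Lemma 4.1.3, another choice multiplies $L\Lambda$ by the central factor $\exp\circ\chi$, where $\chi=\int\xi\colon L\Gamma\to\mathfrak a'$ is a homomorphism because $\Delta\xi=0$. For a Čech cocycle $u_{ij}$ on $LM$, the cocycle $\chi(u_{ij})$ is a coboundary, since $LM$ admits smooth partitions of unity [KM97, 42.3].

*The two special cases.* For $\Gamma=\mathcal BA$ the group $G$ is trivial, so $L\Gamma=A$ and $E=M$. The torsor $\mathcal P$ is the $A$-gerbe of (G2), and $\mathscr T\mathcal P$ is its classical transgression. The action of $L\Gamma$ is the given action of $A$, because $p(1a)=(p1)a=pa$. For $\Gamma=G_{dis}$ the group $A$ is trivial, so $L\Gamma=LG$ and $\mathscr T\mathcal P=LE$. $\square$

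**Remark 4.3.1.** Regard $\mathcal P$ as a trivialization of $\mathbb L_E$. Without their curvings, the connections chosen in [NW13b, Section 5.3] are a connective structure on $\mathcal P$ and an associative refinement of the action. The bundle obtained there is $\mathscr T\mathcal P$ with the transgressed action, so the two constructions give the same map. Since $\mathscr T\mathcal P/A=LE$, this bundle is a lift of $LE$ to $L\Gamma$. For a string 2-group, it is the spin structure on $LM$ induced by a string structure on $M$ [NW13b, Section 6].
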